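\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sb}{{\bar S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\Maj}{\mathrm{Maj}}
\renewcommand{\epsilon}{\varepsilon}

\title{Polynomial-size universal families attaining the factor $1/4$\\ for submodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a family of $n^{O(1)}$ subsets of $[n]$ that contains, for every nonnegative submodular function $f$, a set of value at least $\frac14\max_S f(S)$. Adamczyk, Ueltzen and Vondr\'ak recently obtained the factor $\frac14-\epsilon$ with $n^{O(\epsilon^{-2}\log(1/\epsilon))}$ sets. Our family has no loss in the factor, and the exponent in its size is an absolute constant. For symmetric functions the same family gives the factor $\frac12$. Both factors are optimal, and we show that the factor $\frac14$ requires $n^{\Omega(1)}$ sets.

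The family supports a distribution whose error, relative to a uniformly random set, is a small fraction of the slack in the classical $\frac14$ bound for that set. The error therefore vanishes exactly where there is no room for it.
\end{abstract}

\section{Introduction}

A function $f:2^{[n]}\to\R$ is submodular if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$. It is symmetric if $f(A)=f([n]\setminus A)$ for all $A$. Maximizing a nonnegative submodular function includes the maximum cut problem in undirected and directed graphs. With polynomially many value queries the best factor is $1/2$. Feige, Mirrokni and Vondr\'ak \cite{FMV} showed that $1/2+\epsilon$ takes exponentially many queries, even for symmetric functions. The factor $1/2$ was reached with randomization in \cite{BFNS} and without it in \cite{BF}. These algorithms choose their queries in light of earlier answers.

Here the list of queries may depend on nothing but $n$. Call a family $\cF\subseteq 2^{[n]}$ \emph{$c$-universal} if
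\[
\max_{R\in\cF}f(R)\ \ge\ c\max_{S\subseteq[n]}f(S)
\]
for every nonnegative submodular $f$. The natural target is $c=1/4$. A uniformly random set attains this factor in expectation, while for fixed $\epsilon>0$ every $(1/4+\epsilon)$-universal family has exponential size \cite{FMV}.

For cut functions, a pairwise independent random set is as good as a uniform one, and such a set can be drawn from a family of linear size \cite{Luby}. Chekuri, Ueltzen and Vondr\'ak \cite{CUV} showed that for general submodular functions, pairwise independence may give only $O(1/\sqrt{\log n})$. They also built $\Omega(\log\log n/\log n)$-universal families of size $n^{o(1)}$. The first constant factor is due to Adamczyk, Ueltzen and Vondr\'ak \cite{AUV}. By rounding nearly orthogonal vectors with a discretized Gaussian, they obtained $(1/4-\epsilon)$-universal families of size $n^{O(\epsilon^{-2}\log(1/\epsilon))}$. This bound is polynomial only while $\epsilon$ stays away from zero, which leaves the following question.

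\medskip
\emph{Can a family of polynomial size match the factor $1/4$ of a uniformly random set exactly?}

\subsection{Our results}

The answer is yes.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for every $n\ge2$ there is a family $\cF_n\subseteq2^{[n]}$ with $|\cF_n|\le n^c$ and
\[
\max_{R\in\cF_n}f(R)\ \ge\ \frac14\max_{S\subseteq[n]}f(S)
\]
for every nonnegative submodular $f$. If $f$ is also symmetric, the inequality holds with $\frac12$ in place of $\frac14$. The family can be listed in deterministic polynomial time.
\end{theorem}

In particular, for symmetric functions one fixed list of queries attains the factor $1/2$, the best available to any adaptive randomized algorithm with polynomially many queries. We deduce Theorem~\ref{thm:main} from the following statement. We write $\cU_n$ for the uniform distribution on $2^{[n]}$ and $\Sb=[n]\setminus S$.

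\begin{theorem}\label{thm:dist}
For every $\epsilon\in(0,1]$ and $n\ge2$ there is a distribution $\cD$ on $2^{[n]}$, with support of size $n^{O_\epsilon(1)}$, such that for every submodular $f:2^{[n]}\to\R$ and every $S\subseteq[n]$,
\[
\E_{R\sim\cD}f(R)\ \ge\ (1-\epsilon)\,\E_{R\sim\cU_n}f(R)+\epsilon\cdot\frac{f(\emptyset)+f(S)+f(\Sb)+f([n])}{4}.
\]
\end{theorem}

For nonnegative $f$, the bound without the last term was proved in \cite[Theorem 1.2]{AUV}. The last term is what removes the loss, and Theorem~\ref{thm:main} comes from the case $\epsilon=1$.

Polynomial size cannot be avoided.

\begin{theorem}\label{thm:lower}
Every $\frac14$-universal family on $[n]$ has $\Omega(\sqrt{n/\log n})$ members.
\end{theorem}

Thus the smallest $\frac14$-universal family has size $n^{\Theta(1)}$. We do not determine the exponent. Our value of $c$ is very large, and for moderate $\epsilon$ the size bound of \cite{AUV} is the smaller one.

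\subsection{AI usage statement}

This paper, including its proofs, was produced by an AI system. The proofs have not been checked by a human referee or by a proof assistant.

\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the method, defines the distribution and states three propositions about it. Section~\ref{sec:proofs} proves these propositions and the three theorems. Two elementary lemmas are proved in Appendix~\ref{app}.

\section{Outline of the Approach}\label{sec:outline}

\subsection{Overview of the technique}

Fix an optimal set $S$. The analysis of a uniformly random set in \cite{FMV} shows that
\[
\Gamma=\E_{R\sim\cU_n}f(R)-\tfrac14\bigl(f(\emptyset)+f(S)+f(\Sb)+f([n])\bigr)\ \ge\ 0 .
\]
We may lose $\Gamma$ and still have the factor $1/4$. The errors in \cite{AUV} are measured against $f(S)$, which can be arbitrarily large compared with $\Gamma$. We need every error to be measured against $\Gamma$.

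\paragraph{Two sides.}
Write the multilinear extension of $f$ as $F(x,y)$, with $x$ indexed by $S$ and $y$ by $\Sb$. The slack $\Gamma$ controls the second derivatives of $F$ within each side, so $F$ is nearly affine in $x$ and nearly affine in $y$. It says nothing about the mixed derivatives. Their contribution has to cancel, and for that we use exact pairwise independence.

\paragraph{Small steps.}
Our basic random vector is the coordinatewise majority of $O(\log n)$ pairwise independent sign vectors. We show that a short step in this direction barely changes the expectation of a smoothed version of $F$. To do so we repeatedly replace the step by twice as many shorter, independent steps. In the limit only the bilinear part of $F$ matters, and it has mean zero. The errors along the way involve only second derivatives within a side, and they form a convergent series. A walk made of such steps then handles all points in the interior of the cube.

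\paragraph{The boundary.}
Sets are vertices of the cube, and a submodular function can drop abruptly at the boundary, as $\min\{1,|R|\}$ does. We therefore flip two sparse random sets of coordinates, each obtained by Gaussian rounding. This rules out a drop on one side while the other side is in the interior. To treat both sides at the boundary, we shrink the point towards the origin by factors of two. At each scale we can move one side into the interior, and the errors of all scales add up to a small fraction of $\Gamma$.

\paragraph{Earlier ideas that we use.}
The Gaussian rounding of nearly orthogonal vectors on a grid, and its analysis by Gaussian comparison, are taken from \cite{AUV}. Building a pseudorandom generator from small steps inside the cube is due to Chattopadhyay, Hatami, Hosseini and Lovett \cite{CHHL}. Controlling such steps by second derivatives alone appears in work of Chattopadhyay, Hatami, Lovett and Tal \cite{CHLT}. Telescoping over geometric scales is the classical way to handle nearly additive maps \cite{Hyers}.

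\subsection{The gap of a box}

Throughout, $C$ denotes an absolute constant that may change from line to line. The symbol $\odot$ is the coordinatewise product, and a scalar in place of a vector means the constant vector. Pairwise independent sign vectors are always unbiased.

Fix a partition of $[n]$ into two \emph{sides} $S$ and $\Sb$, and write $i\sim i'$ if $i,i'$ are on the same side. A multilinear polynomial $F(x,y)$ on a box is \emph{separately submodular} if $\partial_i\partial_{i'}F\le0$ whenever $i\sim i'$. The multilinear extension of a submodular function has this property for every partition. For fixed $y$, the property implies that $\nabla_xF$ is coordinatewise nonincreasing in $x$, that $F$ is concave along nonnegative directions, and that $F(x,y)+F(x',y)\ge F(x\vee x',y)+F(x\wedge x',y)$. The same holds with the sides exchanged.

Let $Q=\prod_i[a_i,b_i]$ be a box, possibly degenerate. Its four \emph{poles} are the points $(x,y)$ with $x\in\{a_S,b_S\}$ and $y\in\{a_\Sb,b_\Sb\}$. The \emph{gap} $\Gamma(Q)$ is the value of $F$ at the center of $Q$ minus its average at the poles. It is nonnegative by concavity, and for $Q=[0,1]^n$ it is the slack $\Gamma$ above.

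\begin{lemma}\label{lem:gap}
Let $F$ be separately submodular on $Q$.
\begin{enumerate}
\item[(a)] For each fixed $y$ there is an affine function $\ell$ with $0\le F(x,y)-\ell(x)\le72\,\Gamma(Q)$ whenever $(x,y)\in Q$. The same holds with the sides exchanged.
\item[(b)] If $K\ge1$ and the dilation of a box $Q'$ by $K$ about its center lies in $Q$, then $\Gamma(Q')\le C\,\Gamma(Q)/K$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. We often combine part (a) with a simple fact: if a concave function on an interval is within $\gamma$ of an affine function, then its derivative varies by at most $C\gamma/\theta$ on the points at distance at least $\theta$ from both ends. All our estimates are homogeneous in $F$, so we may always assume that the gap of the ambient box is at most $1$.

\subsection{The construction}

There are two ingredients. Neither depends on the partition or on $F$. The first handles the interior of a box.

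\begin{proposition}\label{prop:interior}
For all $\theta,\epsilon>0$ there is a pairwise independent $\zeta\in\{\pm1\}^n$, with support of size $n^{O_{\theta,\epsilon}(1)}$, with the following property. Let $F$ be separately submodular on $Q=\prod_i[a_i,b_i]$. Suppose that for each $i$, both numbers $c_i\pm w_i$ lie in $[a_i,b_i]$ at distance at least $\theta(b_i-a_i)$ from its ends. Then
\[
|\E F(c+w\odot\zeta)-F(c)|\le\epsilon\,\Gamma(Q).
\]
\end{proposition}

The second supplies the sparse flips. Here $\Phi$ is the standard normal distribution function.

\begin{proposition}\label{prop:flips}
Let $q=\Phi(-\vartheta)$ for a positive integer $\vartheta$, and let $\delta>0$. There are a random vector $\eta\in\{\pm1\}^n$, with support of size $n^{O_{q,\delta}(1)}$, and a random variable $\kappa\in(0,1]$ with $\E\ln(1/\kappa)\le\delta$, such that:
\begin{enumerate}
\item[(a)] $q/2\le\Pr[\eta_i=-1]\le2q$ for all $i$;
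\item[(b)] if $G$ is the multilinear extension of a nonnegative monotone submodular function, $p\in\{\pm1\}^n$ and $X=(1+p\odot\eta)/2$, then
\[
\E\,G(X)\ \ge\ \E_\kappa\,G(\kappa\,\E X)-\frac{\delta}{n}\max G .
\]
\end{enumerate}
\end{proposition}

Take $\zeta$ and two copies $\eta,\eta'$ of the flip vector, all independent, and put
\[
\xi=\zeta\odot\eta\odot\eta'.
\]
This vector is pairwise independent because $\zeta$ is. Our distribution $\cD$ is the law of $\{i:\xi_i=1\}$. The main step at the boundary is the following.

\begin{proposition}\label{prop:corner}
Let $\beta\in(0,1/4]$ and $\epsilon>0$. Choose $q$, then $\delta$, then the two parameters of $\zeta$ sufficiently small, independently of $n$. Then for every $p\in\{\pm1\}^n$ and every separately submodular $F$ on $[0,1]^n$, the point $(X,Y)=(1+p\odot\xi)/2$ satisfies
\[
\E F\bigl((1-\beta)X,(1-\beta)Y\bigr)\ \ge\ F\Bigl(\frac{1-\beta}2,\frac{1-\beta}2\Bigr)-\epsilon\,\Gamma([0,1]^n).
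\]
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Analysis of one small step}

For a multilinear $H$ on $[-1,1]^n$ put $\pi_i(p)=\sum_{i'\sim i}|\partial_i\partial_{i'}H(p)|$. Let $\cH$ be the class of those $H$ for which some fixed $\pi\in\R_{\ge0}^n$ with $\|\pi\|_1\le1$ satisfies
\begin{equation}\label{eq:class}
\sum_i(\pi_i(p)-\pi_i)_+\le\|p\|_\infty^{1/2}\qquad\text{for all }p\in[-1,1]^n.
\end{equation}
No condition is placed on the mixed derivatives. If $H\in\cH$ and $\|w\|_\infty\le1$, then $p\mapsto H(w\odot p)$ is also in $\cH$.

Let $\upsilon,\upsilon'$ be independent, with a fixed smooth even density supported in $[-1/4,1/4]$.

\begin{lemma}\label{lem:smooth}
Let $F$ be separately submodular on $[-1,1]^n$ with gap at most $1$, and let $\tF(x,y)=\E F(x+\upsilon,y+\upsilon')$. Then $p\mapsto\tF(p/4)/C$ belongs to $\cH$.
\end{lemma}

\begin{proof}
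Let $\|(x,y)\|_\infty\le1/2$ and $|t'|\le1/4$. The function $t\mapsto F(x+t,y+t')$ is concave on $[-1/2,1/2]$ and within $C$ of an affine function. Its second derivative is $-\sum_{i,i'\in S}|\partial_i\partial_{i'}F|$, so this sum has integral at most $C$ over $|t|\le1/4$. The other side is symmetric. Hence any integral of the translates $F(x+t,y+t')$ against a bounded weight on $[-1/4,1/4]^2$ satisfies $\sum_{i\sim i'}|\partial_i\partial_{i'}(\cdot)|\le C$. This applies to $\tF$ and, after integration by parts, to $G=-\sum_{i\in S}\partial_i\tF$.

By submodularity, $\nabla_xG(p)$ is the vector $(\pi_i(p))_{i\in S}$ of $\tF$. It has $\ell_1$ norm at most $C$, and $\|\nabla_xG(x,y)-\nabla_xG(0,y)\|_1\le C\|x\|_\infty$. For $u\in[-1,1]^S$ and $0<t\le1/4$,
\[
G(tu,y)-G(0,y)=t\langle\nabla_xG(0,y),u\rangle+O(t^2).
\]
As a function of $y\in[-1/2,1/2]^\Sb$, the left side is bounded by $C$, and so is its second derivative in every direction of sup norm $1$. It therefore changes by at most $C\|y\|_\infty$ between $0$ and $y$. This gives
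\[
\|\nabla_xG(0,y)-\nabla_xG(0,0)\|_1\le C\bigl(t+\|y\|_\infty/t\bigr).
\]
For $\|y\|_\infty\le1/4$ take $t=\frac12\|y\|_\infty^{1/2}$. Doing the same for $\Sb$ proves \eqref{eq:class}, with $\pi=\pi(0)$, up to a constant factor.
\end{proof}

\paragraph{The majority vector.}
Let $k=2^\mu-1$. Identify $[n]$ with a subset of $\mathbb F_2^{\lceil\log_2n\rceil}$, and let $h(i)=(-1)^{Ai+b}\in\{\pm1\}^k$, where $A$ is a uniformly random Toeplitz matrix and $b$ is a uniformly random vector. This \emph{hash} uses $O(k+\log n)$ random bits. For $i\ne i'$ the strings $h(i),h(i')$ are independent and uniform. Also, the law of $h$ is unchanged if all $h(i)$ are multiplied by one fixed sign vector.

For $g:\{\pm1\}^k\to\R$ write $g[h]=(g(h(i)))_{i\in[n]}$. We identify $g$ with its multilinear extension, and $\|g\|_2$ is taken under the uniform measure. The \emph{majority vector} is
\[
\chi=\Maj[h]\in\{\pm1\}^n .
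\]
It is pairwise independent. The goal of this subsection is the following estimate.

\begin{lemma}\label{lem:step}
Let $s$ be an integer exceeding an absolute constant, let $k\ge2^s\ln n$, and let $a=2^{-20s}$. Then every $H\in\cH$ satisfies $|\E H(a\chi)-H(0)|\le Cs^{-1/2}a^2$.
\end{lemma}

Split the $k$ coordinates into blocks of sizes $k_j=2^{\mu-j}$, for $j=1,\dots,\mu$. Let $M_j$ be the conditional expectation of $\Maj$ given the first $j$ blocks, so $M_0=0$ and $M_\mu=\Maj$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:majority}
We have $\|\Maj-M_j\|_2^2\le C2^{-j/2}$. For $r\le8$, every derivative of $M_j$ in $r$ distinct variables of block $j$ is bounded by $Ck_j^{-r/2}$.
\end{lemma}

Fix a block $j$. For $\rho\in[0,1]$, let $T_\rho g$ be obtained from $g$ by multiplying the variables of this block by $\rho$. This is the noise operator on block $j$: it multiplies the part of degree $d$ in this block by $\rho^d$. Call $g$ \emph{$A$-regular} if it depends only on the first $j$ blocks, is symmetric in the variables of block $j$, and has derivatives of order $r=0,1,2$ in these variables bounded by $Ak_j^{-r/2}$. Thus $M_j$ and $M_{j-1}$ are $C$-regular, and $T_\rho$ preserves $A$-regularity. For $\nu\in\{\pm1\}^{k_j}$, write $\nu h$ for the hash in which block $j$ of every string is multiplied by $\nu$.

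The first tool says that such noise can be replaced by its mean, and that the error falls as the number of hashes grows.

\begin{lemma}\label{lem:noise}
Let $h_1,\dots,h_\lambda$ be independent hashes, let $g$ be $A$-regular, and let $|\alpha_r|\le C\lambda^{-1/2}$. Let $\nu_1,\dots,\nu_\lambda$ have independent $\pm1$ entries of mean $\rho$, independent of the hashes. Let $\Psi$ be a multilinear polynomial, which may depend on the hashes, with $\sum_{i,i'}|\partial_i\partial_{i'}\Psi(z)|\le C$ for $\|z\|_\infty\le A\sum_r|\alpha_r|$. Then
\[
\Bigl|\E\,\Psi\Bigl(\sum_r\alpha_r\,g[\nu_rh_r]\Bigr)-\E\,\Psi\Bigl(\sum_r\alpha_r\,(T_\rho g)[h_r]\Bigr)\Bigr|\le CA^2\sqrt{\frac{\ln n}{\lambda k_j}} .
\]
\end{lemma}

\begin{proof}
Realize each entry $\nu_{rl}$ as the final value of its own Brownian motion, started at $\rho$ and stopped at $\pm1$. Say that $(r,l)$ is \emph{active} at time $u$ if its motion has not yet stopped. This has probability at most $Ce^{-u/C}$. The argument of $\Psi$ is affine in each $\nu_{rl}$, and $\partial_i^2\Psi=0$. By It\^o's formula, the quantity to be bounded is at most $C\int_0^\infty\E\max_{i\ne i'}|\Theta_{ii'}(u)|\,du$, where
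\[
\Theta_{ii'}(u)=\sum_r\alpha_r^2\sum_{l:\,(r,l)\text{ active}}h_r(i)_l\,h_r(i')_l\;g_{rl}(i)\,g_{rl}(i').
\]
Here $g_{rl}(i)$ is $\partial_lg$, evaluated at $h_r(i)$ with block $j$ multiplied by the current positions of the motions.

Condition on the motions, fix $i\ne i'$, and let $m_r\le k_j$ be the number of active pairs $(r,l)$. The inner sums are independent for different $r$. They have mean zero, since $h_r(i)$ and $h_r(i')$ are independent and $g_{rl}(i)$ does not depend on $h_r(i)_l$. Symmetry gives $\partial_lg(z)-\partial_{l'}g(z)=(z_{l'}-z_l)\partial_l\partial_{l'}g(z)$, so $g_{rl}(i)$ varies by at most $2A/k_j$ as $l$ varies. The $r$th inner sum is therefore bounded in absolute value by
\[
\frac{A^2}{k_j}\Bigl|\sum_{l:\,(r,l)\text{ active}}h_r(i)_l\,h_r(i')_l\Bigr|+\frac{CA^2m_r}{k_j^{3/2}} .
\]
The sum here consists of $m_r$ independent signs, so this variable has sub-Gaussian norm at most $CA^2\sqrt{m_r}/k_j$. The standard bounds for sums and maxima of sub-Gaussian variables \cite[Chapter 2]{Ver} give
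\[
\E\max_{i\ne i'}|\Theta_{ii'}(u)|\le\frac{CA^2\sqrt{\ln n}}{\lambda k_j}\,\E\Bigl(\sum_rm_r\Bigr)^{1/2}\le CA^2\sqrt{\frac{\ln n}{\lambda k_j}}\;e^{-u/C}.
\]
Integrating over $u$ finishes the proof.
\end{proof}

The second tool approximately inverts a strong noise operator on $M_j$.

\begin{lemma}\label{lem:invert}
For large $s$ and every block $j$, there are $\rho\le s^{-2}$ and a $C3^{s/10}$-regular function $\psi$ such that $T_0\psi=M_{j-1}$ and $\|T_\rho\psi-M_j\|_2\le Cs^{-2}$.
\end{lemma}

\begin{proof}
Let $m=\lceil s/40\rceil$ and $P(z)=\Pr[\mathrm{Bin}(4m,z)\ge m]=\sum_{r\ge m}p_rz^r$. Then $P(1)=1$ and $\sum_r|p_r|\le3^{4m}$. Put
\[
\omega=e^{-1/\sqrt s},\qquad \rho=\omega^m,\qquad \psi=\sum_{r\ge m}p_r\,T_{\omega^{r-m}}M_j .
\]
The claims about $\rho$, regularity and $T_0\psi$ follow at once.

The function $T_\rho\psi$ is obtained from $M_j$ by multiplying its degree-$d$ part by $P(\omega^d)\in[0,1]$. For $d\le\sqrt s$ we have $\omega^d\ge1/e>1/4$, so $1-P(\omega^d)\le e^{-s/C}$ by the Chernoff bound. By Lemma~\ref{lem:majority}, the squares of all eighth derivatives of $M_j$ in block $j$ sum to at most $C$. By Parseval's identity, the part of degree above $\sqrt s$ then has squared norm at most $C(\sqrt s)^{-8}=Cs^{-4}$.
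\end{proof}

Fix $H\in\cH$ and let $B(x,y)=H(x,y)-H(x,0)-H(0,y)+H(0,0)$. For independent majority vectors $\chi^{(1)},\chi^{(2)},\dots$, define
\[
\sigma(\lambda,a,b)=\frac1{\lambda ab}\,\E\,B\Bigl(a\sum_{r\le\lambda}\chi^{(r)}_S,\ b\sum_{r\le\lambda}\chi^{(r)}_\Sb\Bigr).
\]

\begin{claim}\label{clm:level}
Let $s$ be large, $\lambda\le2^s$ and $\lambda k\ge2^s\ln n$. If $a,a',b$ are within a factor $2^{60}$ of $2^{-20s}$, then
\[
|\sigma(2\lambda,a',b)-\sigma(\lambda,a,b)|\le Cs^{-3/2}.
\]
The same holds with the sides exchanged.
\end{claim}

\begin{proof}
Put $\varrho=b\sqrt\lambda$, $\tB(x,y)=\varrho^{-2}B(\varrho x,\varrho y)$, $\alpha=a/b$ and $\alpha'=a'/b$. Take independent hashes $h_1,\dots,h_{2\lambda}$, and write
\[
(U_g,V_g)=\lambda^{-1/2}\sum_{r\le\lambda}g[h_r],\qquad (U'_g,V'_g)=\lambda^{-1/2}\sum_{\lambda<r\le2\lambda}g[h_r],
\]
where the two components are the restrictions to $S$ and $\Sb$. With $g=\Maj$,
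\begin{equation}\label{eq:sigma}
\sigma(\lambda,a,b)=\frac1\alpha\E\tB(\alpha U_g,V_g),\qquad
\sigma(2\lambda,a',b)=\frac1{2\alpha'}\E\tB\bigl(\alpha'(U_g+U'_g),V_g+V'_g\bigr).
\end{equation}

All functions $g$ used below are bounded by $A=C3^{s/10}$. Consequently, all vectors used below have sup norm at most $Cs^2A\sqrt\lambda\le2^s$. Since $\varrho\,2^s\le2^{-18s}$, condition \eqref{eq:class} and Cauchy--Schwarz show that at all such points
\begin{equation}\label{eq:hess}
|\nabla^2\tB[u,u']|\le2\|u\|\|u'\|,\qquad\text{where }\|u\|^2=\sum_i\pi_iu_i^2+2^{-9s}\|u\|_\infty^2,
\end{equation}
for $u,u'$ supported on the same side. Also $\sum_{i\sim i'}|\partial_i\partial_{i'}\tB|\le4$. If $g$ has mean zero, then $\E\|U_g\|^2\le\|g\|_2^2+2^{-7s}$, and likewise for $U'_g,V_g,V'_g$.

Let $J=\min\{\mu,\lceil8\log_2s\rceil\}$, so that $\|\Maj-M_J\|_2\le Cs^{-2}$. For $j\le J$ we have $k_j\ge k/(2s^8)$. The error in Lemma~\ref{lem:noise} is then at most $C9^{s/10}s^42^{-s/2}\le Cs^{-2}$. Below, $\approx$ means equality up to $Cs^{-2}$.

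\emph{Linearity in $x$.} Define
\begin{gather*}
\Delta(u,u';y)=\frac1{\alpha'}\tB(\alpha'(u+u'),y)-\frac1\alpha\tB(\alpha u,y)-\frac1\alpha\tB(\alpha u',y),\\
\cE(g,g')=\E\,\Delta(U_g,U'_g;V_{g'}+V'_{g'}).
\end{gather*}
We consider only mean-zero functions $g,g'$ with $\|g\|_2\le1$. We claim three rules.
\begin{enumerate}
\item[(i)] If $\|g_1-g_2\|_2\le Cs^{-2}$, then $\cE(g_1,g')\approx\cE(g_2,g')$.
\item[(ii)] If $\|g'_1-g'_2\|_2\le Cs^{-2}$, then $\cE(g,g'_1)\approx\cE(g,g'_2)$.
\item[(iii)] If $g,g'$ are $A$-regular for a block $j\le J$, then $\cE(g,T_\rho g')\approx\cE(T_\rho g,g')$ for all $\rho \in [0,1)$.
\end{enumerate}
The derivative of $\Delta$ in $(u,u')$ involves only differences of $\nabla_x\tB$ at a common $y$. By \eqref{eq:hess}, its value in a direction $(z,z')$ is at most $C(\|u\|+\|u'\|)(\|z\|+\|z'\|)$. Cauchy--Schwarz gives (i). Since $\tB(0,y)=0$, we also get $|\Delta(u,u';y)|\le C(\|u\|^2+\|u'\|^2)$.

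For (ii), consider $\varphi(t)=\Delta(u,u';y+tz)$ on $[0,s^2]$. It obeys the bound just stated, and $|\varphi''|\le C\|z\|^2$. Comparing $\varphi$ with its chord on $[0,s^2]$ gives
\[
|\varphi(1)-\varphi(0)|\le Cs^{-2}(\|u\|^2+\|u'\|^2)+Cs^2\|z\|^2 .
\]
We apply this with $z=V_{g_1'-g_2'}+V'_{g_1'-g_2'}$, for which $\E\|z\|^2\le Cs^{-4}$.

For (iii), apply Lemma~\ref{lem:noise} in the variable $y$ to each of the three terms of $\Delta$. This replaces $(T_\rho g')[h_r]$ by $g'[\nu_rh_r]$ on the side $\Sb$. Now $(h_r,\nu_rh_r)$ has the same law as $(\nu_rh_r,h_r)$, so the noise can be moved to the side $S$. Applying Lemma~\ref{lem:noise} in the variable $x$ replaces it there by $T_\rho$.

Take $\rho$ and $\psi$ from Lemma~\ref{lem:invert}. Since $\|T_\rho M_j-M_{j-1}\|_2\le\rho$, rules (ii), (iii), (i), and then (iii) with the operator $T_0$, give
\[
\cE(M_j,M_j)\approx\cE(M_j,T_\rho\psi)\approx\cE(T_\rho M_j,\psi)\approx\cE(M_{j-1},\psi)\approx\cE(M_{j-1},M_{j-1}).
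\]
Moreover $\cE(\Maj,\Maj)\approx\cE(M_J,M_J)$ and $\cE(M_0,M_0)=0$. Hence
\begin{equation}\label{eq:defect}
|\cE(\Maj,\Maj)|\le CJs^{-2}\le Cs^{-3/2}.
\end{equation}

\emph{Removing independent hashes.} Let $\Psi$ be a multilinear function on one side, say $\Sb$, that is independent of $h_{\lambda+1},\dots,h_{2\lambda}$ and satisfies the second derivative bounds above. We claim that
\begin{equation}\label{eq:remove}
|\E\Psi(V'_{\Maj})-\E\Psi(0)|\le Cs^{-3/2}.
\end{equation}
Multiply the blocks after the $J$th by uniform signs, independently for each of these hashes. This preserves the law of $V'_{\Maj}$, and its mean over the signs is $V'_{M_J}$. By Taylor's theorem, replacing $\Maj$ by $M_J$ costs at most $C\,\E\|V'_{\Maj-M_J}\|^2\le Cs^{-4}$. Lemma~\ref{lem:noise} with $\rho=0$ then replaces $M_j$ by $M_{j-1}$ at cost $Cs^{-2}$, for $j=J,\dots,1$. This proves \eqref{eq:remove}.

By \eqref{eq:sigma}, \eqref{eq:defect} and the symmetry between the two groups of hashes, $\sigma(2\lambda,a',b)$ is within $Cs^{-3/2}$ of $\alpha^{-1}\E\tB(\alpha U_\Maj,V_\Maj+V'_\Maj)$. By \eqref{eq:remove} we may delete $V'_\Maj$, which leaves $\sigma(\lambda,a,b)$.
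\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Start from $\sigma(1,a,a)$. Repeatedly double $\lambda$ and divide one of the two amplitudes by $2^{40}$, alternating between them. Claim~\ref{clm:level} applies to these moves with parameters $s,s+1,s+2,\dots$, so the total change is at most $Cs^{-1/2}$.

The resulting sequence tends to $0$. Indeed, $B$ is a fixed polynomial, equal to a bilinear form plus terms of degree at least three. The bilinear form has expectation zero by pairwise independence. If the amplitudes are of order $b$, the other terms contribute $O_H(\lambda^2b)$ to $\sigma$, and this tends to $0$. Thus $|\E B(a\chi)|\le Cs^{-1/2}a^2$.

Finally, \eqref{eq:remove} with $\lambda=1$ bounds $|\E H(a\chi_S,0)-H(0)|$ and $|\E H(0,a\chi_\Sb)-H(0)|$ by $Cs^{-3/2}a^2$.
\end{proof}

\subsection{The interior of the cube}

We draw two consequences from Lemma~\ref{lem:step}. The first is a crude bound for a step of any size.

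\begin{lemma}\label{lem:crude}
Suppose that $k/\ln n$ exceeds an absolute constant. If $F$ is separately submodular on $Q=\prod_i[c_i-|w_i|,c_i+|w_i|]$, then $|\E F(c+w\odot\chi)-F(c)|\le C\,\Gamma(Q)$.
\end{lemma}

\begin{proof}
Rescale so that $Q=[-1,1]^n$, $w\in\{\pm1\}^n$ and $\Gamma(Q)\le1$, and let $(X,Y)=w\odot\chi$. The difference $F(p)-\tF(p)$ is an average of gaps of boxes centered at $p$, so it is $O(1)$. Lemmas~\ref{lem:smooth} and~\ref{lem:step} therefore give $\E F(aX,aY)=F(0)+O(1)$ for some absolute constant $a>0$. Applying Lemma~\ref{lem:gap}(a) to each side in turn,
\[
F(X,Y)=a^{-2}F(aX,aY)+a^{-1}(1-a^{-1})\bigl(F(aX,0)+F(0,aY)\bigr)+(1-a^{-1})^2F(0)+O(1).
\]
The same lemma shows that $\E F(aX,0)$ and $\E F(0,aY)$ are $F(0)+O(1)$. The coefficients sum to $1$.
\end{proof}

The second is an accurate bound for a walk. Let $\Sigma=\chi^{(1)}+\dots+\chi^{(m)}$.

\begin{lemma}\label{lem:walk}
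Fix $\theta,L,\epsilon>0$. Let $m$ be large in terms of these, and let $k/\ln n$ be large in terms of these and $m$. Let $P_i=\varphi_i(\Sigma_i)$, where each $\varphi_i:\R\to[-1+\theta,1-\theta]$ is $L/\sqrt m$-Lipschitz. If $F$ is separately submodular on $[-1,1]^n$ with gap at most $1$, then $|\E F(P)-F(\E P)|\le\epsilon$.
\end{lemma}

\begin{proof}
For $0<\tau\le\theta$ let $F_\tau(x,y)=\E F(x+\tau\upsilon,y+\tau\upsilon')$. By Lemma~\ref{lem:gap}(b), $|F_\tau-F|\le C\tau/\theta$ on $[-1+\theta,1-\theta]^n$. Fix $\tau$ so that this is at most $\epsilon/3$. For $p$ in the same cube, Lemma~\ref{lem:smooth}, applied to the box $p+[-\tau,\tau]^n$, shows that $z\mapsto F_\tau(p+\tau z/4)/C$ is in $\cH$.

Reveal the vectors $\chi^{(r)}$ one at a time. The martingale of conditional expectations of $P$ has increments $w_r\odot\chi^{(r)}$, where $w_r$ is determined by the past and $\|w_r\|_\infty\le L/\sqrt m$. Let $s$ be the largest integer with $2^{-20s}\ge4L/(\tau\sqrt m)$. By Lemma~\ref{lem:step}, each increment changes the expectation of $F_\tau$ by at most $Cs^{-1/2}L^2/(\tau^2m)$. The total, $Cs^{-1/2}L^2/\tau^2$, is at most $\epsilon/3$ for large $m$.
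\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interior}]
Rescale so that $Q=[-1,1]^n$ and $\Gamma(Q)\le1$. Then $|c_i|+|w_i|\le1-\theta$. Let $L$ be an even integer, $D=2^d$ and $m=L^2D^2$. Using $d$ further independent majority vectors, define
\[
\zeta_i=\operatorname{sign}\Bigl(\Sigma_i+\sum_{j=0}^{d-1}2^j\chi^{(m+1+j)}_i\Bigr).
\]
The argument of the sign is odd, and $\zeta$ is pairwise independent. We choose $L$ large, then $d$ large, then $k$ of order $\log n$ with a large constant. The support of $\zeta$ has size $n^{O_{\theta,\epsilon}(1)}$.

The sum over $j$ is uniform on the odd integers in $(-D,D)$. Hence $\E[\zeta_i\mid\Sigma]$ is $\Sigma_i/D$, truncated to $[-1,1]$. Let $P=c+w\odot\E[\zeta\mid\Sigma]$. Since $1/D=L/\sqrt m$, Lemma~\ref{lem:walk} makes $|\E F(P)-F(c)|$ as small as we wish.

It remains to pass from $P$ to $c+w\odot\zeta$. Put $\omega_i=\min\{1,(2-|\Sigma_i|/D)_+\}$, and let $Q_\Sigma$ be the box whose $i$th side is
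\[
(1-\omega_i)P_i+\omega_i\,[-1+\theta/2,\ 1-\theta/2].
\]
Reveal the last $d$ vectors in the order $j=0,\dots,d-1$. The $j$th martingale increment has the form $w'\odot\chi^{(m+1+j)}$. Here $|w'_i|\le2^{j+1-d}$, because the terms not yet revealed are uniform on $2^{d-j-1}$ points with spacing $2^{j+2}$. Also $w'_i=0$ unless $|\Sigma_i|<D$, in which case $\omega_i=1$. So the box spanned by this increment remains in $Q_\Sigma$ after dilation by $\max\{1,\theta2^{d-j-2}\}$. Lemmas~\ref{lem:crude} and~\ref{lem:gap}(b), summed over $j$, give
\[
|\E F(c+w\odot\zeta)-\E F(P)|\le\frac C\theta\,\E\,\Gamma(Q_\Sigma).
\]

The coordinates of the center and poles of $Q_\Sigma$ are $3/D$-Lipschitz functions of the $\Sigma_i$, with values in $[-1+\theta/2,1-\theta/2]$. By Lemma~\ref{lem:walk}, $\E\,\Gamma(Q_\Sigma)$ is therefore as close as we wish to $\Gamma(\bar Q)$, where $\bar Q$ is the box with the mean endpoints. Its half-widths are at most $\E\omega_i\le CD/\sqrt m=C/L$. Lemma~\ref{lem:gap}(b) gives $\Gamma(\bar Q)\le C/(\theta L)$, and we choose $L$ large compared with $1/(\epsilon\theta^2)$.
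\end{proof}

\subsection{Construction of the flips}

We quote two results.

\emph{Nearly orthogonal vectors} \cite[Lemma 2.5 and Appendix A.3]{AUV}. For $\iota\in(0,1)$ and $k'=\lceil4\iota^{-2}\ln n\rceil$, there are unit vectors $v_1,\dots,v_n\in\{\pm1/\sqrt{k'}\}^{k'}$ with $|\langle v_i,v_j\rangle|\le\iota$ for $i\ne j$. They can be found deterministically in time $n^{O(\iota^{-2})}$.

\emph{Gaussian comparison} (\cite{MS}; in this form, \cite[Theorem 2.3]{AUV}). Let $N,N'$ be centered Gaussian vectors with unit variances and $\E N_iN_j\le\E N'_iN'_j$ for all $i\ne j$. Then $\E g(\{i:N_i>t_i\})\ge\E g(\{i:N'_i>t_i\})$ for all thresholds $t_i$ and every nonnegative submodular $g$.

\begin{proof}[Proof of Proposition~\ref{prop:flips}]
Let $\iota>0$ be a small rational number. Sample $Z\sim N(0,I_{k'})$. Round its coordinates independently to adjacent points of $\iota\mathbb Z$, preserving the mean, to obtain $Z'$. Let $\eta_i=-1$ exactly when $\langle v_i,Z'\rangle<-\vartheta$, except that $\eta=1$ if $\|Z'\|_2>3\sqrt{k'}$. The exception has probability at most $\Pr[\|Z\|_2>2\sqrt{k'}]\le e^{-k'/2}\le\iota/n$. A volume count bounds the support by $(C/\iota)^{k'}$.

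The error $\langle v_i,Z'-Z\rangle$ has second moment at most $\iota^2$. So $\Pr[\eta_i=-1]\to q$ as $\iota\to0$, uniformly in $i$ and $n$, which proves (a). It also shows that $\E X_i\le(1+\iota')\Phi(p_i\vartheta)$, where $\iota'\to0$ as $\iota\to0$.

For (b), let $g$ be the set function extended by $G$. We may ignore the exception at a cost of $(\iota/n)\max G$. Put $N_i=\langle p_iv_i,Z\rangle$, and let $\tau\ge0$ be an independent variable with $\Pr[\tau\ge u]=e^{-2u^2/\iota^2}$. By Hoeffding's inequality,
\[
\Pr[X_i=1\mid Z]\ \ge\ \Pr[\tau<N_i+p_i\vartheta\mid Z].
\]
The Lov\'asz extension of $g$ is convex \cite{Lovasz} and monotone. Jensen's inequality, conditionally on $Z$, thus gives
\[
\E\,G(X)\ge\E\,g(\{i:N_i>\tau-p_i\vartheta\}).
\]
Now compare $N$ with $N'_i=\sqrt\iota\,Z''_0+\sqrt{1-\iota}\,Z''_i$, where the $Z''_i$ are independent standard Gaussians. Given $\tau$ and $Z''_0$, the resulting set has independent coordinates. Hence
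\[
\E\,G(X)\ge\E\,G\bigl((\Phi_{p_i})_i\bigr),\qquad\text{where }\Phi_\pm=\Phi\Bigl(\frac{\pm\vartheta-\tau+\sqrt\iota\,Z''_0}{\sqrt{1-\iota}}\Bigr).
\]
Let $\kappa$ be the minimum of $1$ and the two numbers $\Phi_\pm/((1+\iota')\Phi(\pm\vartheta))$. Then $\Phi_{p_i}\ge\kappa\,\E X_i$, and (b) follows by monotonicity. The law of $\tau/\iota$ does not depend on $\iota$, and $\ln(1/\Phi(u))\le C(1+u^2)$. By dominated convergence, $\E\ln(1/\kappa)\to0$ as $\iota\to0$.
\end{proof}

\subsection{Reaching the boundary}\label{sec:boundary}

We now prove Proposition~\ref{prop:corner}. Assume $\Gamma([0,1]^n)\le1$, and let $\phi(u,v)$ be the value of $F$ at the constant vectors $x=u$, $y=v$. Subtracting from $F$ a combination of $1,x_i,y_j,x_iy_j$, for one $i\in S$ and one $j\in\Sb$, affects neither gaps nor separate submodularity. (We omit the terms of an empty side.) By pairwise independence, it also preserves the inequality to be proved. So we may assume that $\phi$ vanishes at the four corners of $[0,1]^2$. Then $\phi$ is concave in each variable, and $0\le\phi\le C$ by Lemma~\ref{lem:gap}(a).

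Fix a small $\alpha\in(0,\beta/8]$ and let $\Lambda=\lceil\log_2(n/\alpha)\rceil$. All sums over $t$ run over $t=1,\frac12,\dots,2^{-\Lambda}$. The number of scales grows with $n$, but the next lemma does not depend on it.

\begin{lemma}\label{lem:scales}
For $u,u',v,v'\in(0,1-\beta/8]$,
\[
\sum_t|\phi(tu,tv)-\phi(tu',tv')|\le\frac C\beta\bigl(|\ln(u'/u)|+|\ln(v'/v)|\bigr).
\]
\end{lemma}

\begin{proof}
By concavity and boundedness, $\phi^+(u,v)=\phi(u,v)+(C/\beta)(u+v)$ is nondecreasing in each variable on $[0,1-\beta/8]^2$. The added linear term satisfies the claim, so it is enough to treat $\phi^+$. By the triangle inequality and symmetry, we may assume $u'=u$ and $v\le v'\le2v$. Concavity and monotonicity give
\[
0\le\phi^+(tu,tv')-\phi^+(tu,tv)\le\frac{2(v'-v)}v\Bigl(\phi^+(tu,tv)-\phi^+\bigl(\tfrac t2u,\tfrac t2v\bigr)\Bigr).
\]
The right side telescopes, and $0\le\phi^+\le C/\beta$.
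\end{proof}

For intervals $I=[u,u']$ and $J=[v,v']$ in $(0,1-\beta/8]$, let $\Gamma_t(I,J)$ be the gap of the box $(tI)^S\times(tJ)^\Sb$. Lemma~\ref{lem:scales} implies
\begin{equation}\label{eq:gapsum}
\sum_t\Gamma_t(I,J)\le\frac C\beta\bigl(\ln(u'/u)+\ln(v'/v)\bigr).
\end{equation}

For the rest of this subsection, constants in $O(\cdot)$ may depend on $\alpha$ and $\beta$, and we assume $q\le\beta/2$. We write $o(1)$ for a quantity that, for fixed $\alpha,\beta,q$, can be made arbitrarily small by the choice of $\delta$ and $\zeta$, uniformly in $n$ and $F$.

We use Proposition~\ref{prop:interior} in the following form. Suppose that $(x,y)=c+w\odot\zeta$ has all its possible entries in $(0,1-\beta/4]$. Suppose also that on each side any two possible entries have ratio at most $A$, where $A$ depends only on $\alpha$ and $q$. Then
\begin{equation}\label{eq:average}
\sum_t|\E F(tx,ty)-F(tc)|=o(1).
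\end{equation}
To see this, enlarge the range $[u,u']$ of the entries on each side to $[u/2,\min\{2u',1-\beta/8\}]$. The relative margin is at least $\min\{1/(4A),\beta/8\}$. Apply Proposition~\ref{prop:interior} at each scale, and sum using \eqref{eq:gapsum}.

The next lemma allows one side to lie on the boundary.

\begin{lemma}\label{lem:oneside}
Let $u_0,u_1\in[\alpha,1-\beta/2]$ and $b\in[1/4,1-\beta]$, and put $x^*=u_0+(u_1-u_0)X$. Then
\[
\sum_t\Bigl|\E F(tx^*,tbY)-\phi\Bigl(t\,\frac{u_0+u_1}2,\ \frac{tb}2\Bigr)\Bigr|\le O(q)+o(1).
\]
The same holds with the sides exchanged.
\end{lemma}

\begin{proof}
Call a random point $x=c+w\odot\zeta_S$ \emph{admissible} if $c,w$ are functions of $(\eta,\eta')$ and all possible entries lie in $[\alpha/4,1-\beta/4]$. Call it \emph{early} if moreover $c,w$ depend only on $\eta'$. Let $I=[\alpha/8,1-\beta/8]$ and $J=[1/16,1-\beta/8]$. Define
\begin{align*}
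e_t(x)&=\E F(tx,tbY)-\E F(tc,tb/2),\\
D_t(x)&=\bigl(F(tx,t(bY+q))-F(tx,tbY)\bigr)-\bigl(F(tx,t(b+q))-F(tx,tb)\bigr).
\end{align*}
The quantity $D_t(x)$ measures the drop at the boundary. Since $bY\le b$ and gradients are nonincreasing, $D_t(x)\ge0$ for every $x$. We must bound $\sum_t|e_t(x^*)|$.

\emph{Step 1. For admissible $x$,}
\begin{equation}\label{eq:step1}
\sum_t|e_t(x)+\E D_t(x)|\le O(q)+o(1).
\end{equation}
The sum $F(tx,tbY)+D_t(x)$ consists of three values of $F$ at interior points. Condition on $\eta,\eta'$, write $\varphi(v)=F(tc,tv)$, and apply \eqref{eq:average} to each value. With total error $o(1)$, their combination becomes $\varphi(b/2+q)-\varphi(b+q)+\varphi(b)$. The function $\varphi$ is concave, and on $J$ it is within $C\Gamma_t(I,J)$ of an affine function. So this combination differs from $\varphi(b/2)$ by $O(q)\Gamma_t(I,J)$. Summing with \eqref{eq:gapsum} gives \eqref{eq:step1}.

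\emph{Step 2. For early $x$,}
\begin{equation}\label{eq:step2}
\sum_t\E D_t(x)+\sum_t|e_t(x)|\le O(q)+o(1).
\end{equation}
By \eqref{eq:step1} and $D_t\ge0$, it suffices to show that the negative parts of the $e_t(x)$ sum to $o(1)$.

Condition on $\zeta$ and $\eta'$, which fixes $x$. Let $\ell=\nabla_yF(tx,tb)$ and $\bar Y=\E[Y\mid\zeta,\eta']$. The function
\[
G(z)=F(tx,tbz)-F(tx,0)-tb\langle\ell,z\rangle
\]
is nonnegative, monotone and submodular on $[0,1]^\Sb$. Its maximum $G(1)$ is $O(1)$, by Lemma~\ref{lem:gap}(a) and $tb\le1-\beta$. Proposition~\ref{prop:flips} gives
\[
\E_\eta F(tx,tbY)\ge\E_\kappa\bigl[F(tx,t\kappa b\bar Y)+\langle\ell,(1-\kappa)tb\bar Y\rangle\bigr]-O(\delta/n).
\]
The last terms sum to $O(\delta)$ over all scales. By concavity,
\[
\langle\ell,(1-\kappa)tb\bar Y\rangle\ge\frac2\beta\Bigl(F\bigl(tx,tb+\tfrac\beta2(1-\kappa)tb\bar Y\bigr)-F(tx,tb)\Bigr).
\]
Given $\eta'$, the vector $\bar Y$ has the form $\frac12+w'\odot\zeta_\Sb$, with entries in $[q/2,1]$. So \eqref{eq:average} applies to all three values of $F$, uniformly in $\kappa$. With total error $o(1)$, our lower bound becomes the expectation of
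\[
\varphi(\kappa b/2)+\frac2\beta\Bigl(\varphi\bigl(b+\tfrac\beta4(1-\kappa)b\bigr)-\varphi(b)\Bigr).
\]
For affine $\varphi$ this equals $\varphi(b/2)$. In general it differs from $\varphi(b/2)$ by
\[
O(1-\kappa)\,\Gamma_t\bigl(I,[\kappa/16,1-\beta/8]\bigr).
\]
For $\kappa<1/2$ this follows from Lemma~\ref{lem:gap}(a), and for $\kappa\ge1/2$ from the resulting bound on the variation of $\varphi'$. By \eqref{eq:gapsum}, these differences sum to $O\bigl((1-\kappa)(1+\ln(1/\kappa))\bigr)=O(\ln(1/\kappa))$, which has expectation $O(\delta)$. This proves \eqref{eq:step2}.

\emph{Step 3. The point $x^*$.} Let $x'$ be obtained from $x^*$ by omitting the factor $\eta$ from $\xi$, so that $x'$ is early. Let $W,W'\in\{0,1\}^S$ indicate the coordinates flipped by $\eta,\eta'$ respectively. Then $|x^*-x'|\le W$. Put
\[
\theta=\alpha/4,\qquad x''=x'-\theta(x^*-x'),\qquad u_-=\alpha-\theta,\qquad u_+=1-\beta/2+\theta .
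\]
The entries of $x^*,x',x''$ lie in $[u_-,u_+]$. For any $z\in[0,1]^\Sb$, monotonicity of the gradient gives
\begin{align*}
&\Bigl|F(tx^*,z)-F(tx',z)-\frac{F(tx',z)-F(tx'',z)}\theta\Bigr|\\
&\qquad\le t\bigl\langle\nabla_xF(tu_-,z)-\nabla_xF(tu_+,z),W\bigr\rangle\le\frac{P_t(W,z)}\theta,
\end{align*}
where
\[
P_t(W,z)=F(tu_-,z)-F(t(u_--\theta W),z)+F(tu_+,z)-F(t(u_++\theta W),z).
\]
Apply this to the four terms of $D_t$, and use $D_t(x'')\ge0$. We get
\begin{equation}\label{eq:drop}
D_t(x^*)\le\Bigl(1+\frac1\theta\Bigr)D_t(x')+\frac1\theta\sum_zP_t(W,z),
\end{equation}
where $z$ ranges over $tbY$, $t(bY+q)$, $tb$ and $t(b+q)$.

Each of these four points is symmetric in $\eta$ and $\eta'$. Therefore $\E P_t(W,z)=\E P_t(W',z)$; this is the reason for using two flips. The points $u_\pm$ and $u_\pm\pm\theta W'$ are early. So we may replace $z$ in $\E P_t(W',z)$ by its mean $\bar z$, with total error $O(q)+o(1)$. For $z=tbY$ this is \eqref{eq:step2}, and for $z=t(bY+q)$ it is \eqref{eq:average}. Finally,
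\[
0\le P_t(W',\bar z)\le\theta t\bigl\langle\nabla_xF(t(u_--\theta),\bar z)-\nabla_xF(t(u_++\theta),\bar z),W'\bigr\rangle .
\]
The difference of gradients is a fixed nonnegative vector. Its coordinate sum, multiplied by $t$, is the change in the derivative of $u\mapsto F(tu,\bar z)$ between $u_--\theta$ and $u_++\theta$. This is $O(\Gamma_t(I,J))$. Since $\E W'_i\le2q$, we obtain $\sum_t\E P_t(W',\bar z)=O(q)$.

Now \eqref{eq:drop} and \eqref{eq:step2} give $\sum_t\E D_t(x^*)\le O(q)+o(1)$. The lemma follows from \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
Let $b=1-\beta$. We pass from scale $t/2$ to scale $t$ by increasing $x$ first and $y$ second. Raising the base point on the side being increased can only decrease an increment. Hence
\begin{align*}
F(tbX,tbY)-F\bigl(\tfrac t2bX,\tfrac t2bY\bigr)
\ \ge\ &F\bigl(t(bX+\alpha),tbY\bigr)-F\bigl(t(\tfrac b2X+\alpha),tbY\bigr)\\
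&+F\bigl(\tfrac t2bX,t(bY+\alpha)\bigr)-F\bigl(\tfrac t2bX,t(\tfrac b2Y+\alpha)\bigr).
\end{align*}
Lemma~\ref{lem:oneside} applies to each term on the right. With total error $O(q)+o(1)$, it replaces the expectation of that term by the value of $\phi$ at the mean point. By Lemma~\ref{lem:scales}, we may then delete $\alpha$ from the arguments at a total cost of $C\alpha/\beta$. What remains is $\phi(tb/2,tb/2)-\phi(tb/4,tb/4)$, which telescopes.

It remains to treat the last scale $t=2^{-\Lambda}\le\alpha/n$. Expand $F$ in monomials. A monomial with at most one variable from each side has the same expectation at $(tbX,tbY)$ as its value at the mean. For any other monomial, of degree $d$, the coefficient is a signed sum of $2^{d-2}$ second differences within one side. Each of these is at most $C$ in absolute value by Lemma~\ref{lem:gap}(a). The error at this scale is thus at most $C\sum_{d\ge2}\binom nd(2t)^d\le C\alpha^2$.

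Altogether,
\[
\E F(bX,bY)\ge\phi(b/2,b/2)-C\alpha/\beta-O(q)-o(1).
\]
Choose $\alpha$, then $q$, then $\delta$ and $\zeta$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $F$ be the multilinear extension of $f$, with sides $S$ and $\Sb$, and let $(X,Y)=(1+\xi)/2$. The claim is that $\E F(X,Y)\ge F(\frac12,\frac12)-\epsilon\,\Gamma([0,1]^n)$. Normalize $F$ as in Section~\ref{sec:boundary}, and put $\phi_0=\phi(\frac12,\frac12)$. Note that $\phi$ is $C$-Lipschitz on $[\frac14,\frac34]^2$.

Let $\beta$ be small. Choose the parameters so that Proposition~\ref{prop:corner} holds with error $\beta$, and Proposition~\ref{prop:interior} holds with margin and error $\beta$. For a point $z$ on either side, write
\[
z^-=(1-\beta)z,\qquad z^+=\beta+(1-\beta)z,\qquad z^\circ=\beta+(1-2\beta)z .
\]
If $z$ is a $0/1$ vector, then $z\wedge z^\circ=z^-$ and $z\vee z^\circ=z^+$. Submodularity in $x$, and then in $y$, gives
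\begin{equation}\label{eq:split}
F(X,Y)\ \ge\sum_{\varsigma,\varsigma'\in\{+,-\}}F(X^\varsigma,Y^{\varsigma'})-F(X^+,Y^\circ)-F(X^-,Y^\circ)-F(X^\circ,Y).
\end{equation}

Reflecting one side by $z\mapsto1-z$ preserves separate submodularity and the gap, and $1-z^+=(1-z)^-$. So Proposition~\ref{prop:corner}, with a suitable $p$, applies to each of the four positive terms. Each has expectation at least $\phi_0-C\beta$.

For the negative terms, we claim that for all $x,y$,
\begin{equation}\label{eq:upper}
F(x,y)\le F(x,y^\circ)+4\beta\Bigl(F\bigl(x,\tfrac14+\tfrac y2\bigr)-F\bigl(x,\tfrac12\bigr)\Bigr)+C\beta .
\end{equation}
Without the term $C\beta$, this is an identity for functions affine in $y$. By Lemma~\ref{lem:gap}(a), we may therefore assume $0\le F(x,\cdot)\le C$. The point $y^\circ$ is reached from $y$ by moving a fraction $\beta/(1-\beta)$ of the way to $0$, and then a fraction $\beta$ of the way to $1$. Concavity along both moves gives $F(x,y^\circ)\ge(1-2\beta)F(x,y)$, which proves \eqref{eq:upper}.

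Apply \eqref{eq:upper} to $F(X^\circ,Y)$, and its mirror image to $F(X^\pm,Y^\circ)$. All the resulting points lie in $[\beta,1-\beta]^n$, and their means are constant on each side and within $\beta$ of $\frac12$. By Proposition~\ref{prop:interior}, conditionally on $\eta$ and $\eta'$, each of the three subtracted terms in \eqref{eq:split} has expectation at most $\phi_0+C\beta$. Hence $\E F(X,Y)\ge\phi_0-C\beta$, and we take $\beta=\epsilon/C$.

No parameter depends on $n$, so the support of $\xi$ has size $n^{O_\epsilon(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:dist} with $\epsilon=1$ and a maximizer $S$. Some set in the support of $\cD$ has value at least $\frac14(f(S)+f(\Sb))$. This is at least $\frac14f(S)$, and it equals $\frac12f(S)$ when $f$ is symmetric.

Let $\cF_n$ consist of the sets obtained from all choices of the hashes defining $\zeta$, all choices of the two grid points of norm at most $3\sqrt{k'}$ defining $\eta,\eta'$, and the exceptional value of each flip. This family contains the support of $\cD$. It has size $n^{O(1)}$ and can be listed in polynomial time.
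\end{proof}

\subsection{A polynomial lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cF=\{R_1,\dots,R_N\}$ be $\frac14$-universal. Put $a_{ir}=1$ if $i\in R_r$, and $a_{ir}=-1$ otherwise. Define weights
\[
w_{ij}=1+\frac1N\sum_ra_{ir}a_{jr}\in[0,2],\qquad \bar w=\frac1{n^2}\sum_{i,j}w_{ij}.
\]
For $S\subseteq[n]$, consider the directed cut function
\[
f_S(R)=\frac4{n^2}\sum_{i\in S\cap R}\ \sum_{j\in\Sb\setminus R}w_{ij},
\]
which is nonnegative and submodular. Let $S$ be uniformly random. Then $\E f_S(S)=\bar w-2/n$. Since $w$ is symmetric,
\[
\E f_S(R_r)=\frac1{4n^2}\sum_{i,j}w_{ij}(1+a_{ir})(1-a_{jr})=\frac14\Bigl(\bar w-\frac1{n^2}\sum_{i,j}w_{ij}a_{ir}a_{jr}\Bigr).
\]
Moreover,
\[
\frac1{n^2}\sum_{i,j}w_{ij}a_{ir}a_{jr}=\Bigl(\frac1n\sum_ia_{ir}\Bigr)^2+\frac1N\sum_{r'}\Bigl(\frac1n\sum_ia_{ir}a_{ir'}\Bigr)^2\ge\frac1N,
\]
by the term $r'=r$.

Moving one element into or out of $S$ changes $f_S(S)$ and each $f_S(R_r)$ by at most $8/n$. By the bounded differences inequality and a union bound, for some $S$ all these $N+1$ numbers are within $C\sqrt{\ln(2N)/n}$ of their means. Universality for this $f_S$ forces $1/N\le C\sqrt{\ln(2N)/n}$, and so $N=\Omega(\sqrt{n/\log n})$.
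\end{proof}

\appendix

\section{Proofs of two elementary lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:gap}}

Rescale $Q$ to $[0,1]^n$ and write $\Gamma=\Gamma(Q)$. Define the one-sided gap
\[
\gamma(y)=F(\tfrac12,y)-\tfrac12\bigl(F(0,y)+F(1,y)\bigr)\ge0,
\]
and define $\gamma'(x)$ symmetrically. Fix $y$, and let $\ell$ be the affine function that agrees with $F(\cdot,y)$ on a maximal chain of vertices from $0$ to $1$. By submodularity, $F(\cdot,y)-\ell$ is nonnegative. It is also submodular, and its value at the center is $\gamma(y)$. The $1/4$ bound of \cite{FMV} gives
\[
0\le F(\cdot,y)-\ell\le4\gamma(y).
\]
For (a) it remains to show that $\gamma(y)\le18\Gamma$.

Directly from the definitions,
\[
\Gamma=\gamma(\tfrac12)+\tfrac12\bigl(\gamma'(0)+\gamma'(1)\bigr)=\gamma'(\tfrac12)+\tfrac12\bigl(\gamma(0)+\gamma(1)\bigr).
\]
Hence each of $F(\frac12,\cdot)$ and $\frac12(F(0,\cdot)+F(1,\cdot))$ exceeds some affine function by an amount in $[0,4\Gamma]$. Their difference $\gamma$ is thus within $4\Gamma$ of an affine function, and
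\[
\gamma(y)\le\gamma(y)+\gamma(1-y)\le2\gamma(\tfrac12)+16\Gamma\le18\Gamma .
\]

For (b), the same identity writes $\Gamma(Q')$ as a combination of one-sided gaps of $Q'$. Each is a second difference of a concave function of one variable, so it is at most $1/K$ times the second difference over the dilated segment. The latter is at most $C\Gamma$ by (a). \qed

\subsection{Proof of Lemma~\ref{lem:majority}}

The case $j=0$ is trivial, so let $j\ge1$. There are $k_j-1$ coordinates after block $j$. Let $\Sigma$ be the sum of the first $j$ blocks. By Hoeffding's inequality, the conditional variance of $\Maj$ given these blocks is at most $8e^{-\Sigma^2/(2k_j)}$. Since $\Sigma$ has at least $k/2$ terms, each of its values has probability at most $Ck^{-1/2}$. Therefore
\[
\|\Maj-M_j\|_2^2\le C\sqrt{k_j/k}\le C2^{-j/2}.
\]

For $r=0$ the derivative bound is $|M_j|\le1$. For $r\ge1$, an $r$th derivative of $M_j$ at a vertex is, up to a constant factor, an $(r-1)$st difference of the probability mass function of $\mathrm{Bin}(k_j-1,\frac12)$. By Fourier inversion, this difference is at most
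\[
\frac1{2\pi}\int_{-\pi}^{\pi}|2\sin(u/2)|^{r-1}\,|\cos(u/2)|^{k_j-1}\,du\le Ck_j^{-r/2}.
\]
Multilinearity extends the bound from the vertices to the whole cube. \qed

\end{document}
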